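\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\sgn}{sgn}

\title{Instance-Optimal Online Learning\\ via Residual Curves and Two Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how closely one online learner can match, on every input, the smaller of two quantities: the regret of follow-the-leader on that input, and a worst-case regret guarantee. Banerjee, Bhatt, and Yu obtained the factor $e/(e-1)\approx1.582$ by a reduction to ski rental, and proved a lower bound of $1.4335$ for binary prediction.

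We close this gap. For binary prediction, and for two experts with arbitrary losses in $[0,1]$, the optimal factor converges to
\[
1+\frac{e^{-1/\pi}}{1+\operatorname{erf}(1/\sqrt\pi)}\approx1.4618
\]
as the horizon grows. We also determine the full tradeoff between the factor lost to follow-the-leader and the worst-case regret. For general online learning, we beat $e/(e-1)$ whenever the worst-case guarantee grows as a power of the horizon, and obtain $1.557$ for square-root guarantees.

The ski-rental constant is avoidable because no input is worst-case for a short horizon and a long horizon at once.
\end{abstract}

\section{Introduction}

A minimax learner protects itself against the worst input, and may pay the price of that protection on easy inputs too. Follow-the-leader (FTL), which plays the best action so far, behaves in the opposite way. Its regret is constant on many natural inputs and linear on a few. A learner would like the better of the two outcomes without knowing the input in advance: \emph{what does it cost to compete with both on every sequence?}

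Banerjee, Bhatt, and Yu~\cite{BBY24} formalized this as \emph{instance-optimal online learning}. Let $R_n$ be the regret of FTL on the realized input, and let $g(n)$ be a worst-case guarantee for $n$ rounds. The goal is regret at most $\gamma\min\{R_n,g(n)\}$, with $\gamma$ as small as possible. They observed that $R_t$ is observable and nondecreasing, so it can be treated as rent, while a permanent switch to a safe algorithm is a purchase at price $g(n)$. Randomized ski rental then gives $\gamma=e/(e-1)$, up to an additive constant. They also showed that $\gamma\ge1.4335$ for binary prediction. To our knowledge, neither bound has been improved since.

We approach this gap in the spirit of Banerjee, Jiang, and Munagala~\cite{BJM26}, who study prophet inequalities and ski rental under subsampling. They keep track of the signed residual between a cost and its target, and show that a bound that is tight at each scale separately need not be tight at two scales together. In our problem the scales are horizons. We consider two settings:
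\begin{itemize}
\item \textbf{General online learning.} The action set and the losses are arbitrary. We are given only FTL and a safe algorithm for each horizon.
\item \textbf{Two experts.} The learner mixes two experts with losses in $[0,1]$. This includes binary prediction, whose minimax regret was found by Cover~\cite{Cov65}.
\end{itemize}
In both settings we ask: \emph{is instance-optimal learning really as hard as ski rental, and if not, what is its constant?}

\subsection{Our results}

\noindent\textbf{General online learning.}
Suppose that $g(m)$ grows as $m^\alpha$ for some $\alpha\in(0,1]$. We give a black-box algorithm with expected regret at most $\gamma\min\{R_n,g(n)\}+2$, where $\gamma<e/(e-1)$ depends only on $\alpha$ (Theorem~\ref{thm:general} and Corollary~\ref{cor:power}). For $\alpha=1/2$ we obtain $\gamma=1.557$. This covers prediction with any number of experts and online convex optimization. We do not claim that $1.557$ is optimal.

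\medskip
\noindent\textbf{Two experts.}
Our main result is tight. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $\gamma>1$, let $z_\gamma>0$ be the unique solution of
\begin{equation}
\frac{\varphi(z)}{z\,\Phi(z)}=\gamma-1 .
\label{eq:z}
\end{equation}
Among learners whose regret never exceeds $\gamma$ times that of FTL, the best worst-case regret is $(\gamma z_\gamma/2+o(1))\sqrt n$ (Theorem~\ref{thm:frontier}). Consequently, the optimal factor in the problem of~\cite{BBY24} converges to
\begin{equation}
\gamma^\star=1+\frac{e^{-1/\pi}}{2\,\Phi(\sqrt{2/\pi})}\approx1.4618
\label{eq:gammastar}
\end{equation}
(Corollary~\ref{cor:constant}). Thus neither earlier bound was tight. Our learner is deterministic, runs in polynomial time, and needs no additive term. Our lower bound uses binary sequences and survives any additive term of order $o(\sqrt n)$.

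\paragraph{Technical highlights.}
The general result comes from comparing two horizons. If FTL accumulates regret quickly, a cheap switch that expires early absorbs this regret. If it accumulates regret slowly, fewer rounds remain and a permanent switch has become cheaper. The ski-rental analysis is tight only if neither saving is available.

For two experts, our argument resembles the one that~\cite{BJM26} uses for ski rental. We derive a necessary condition on the residual from inputs on which all algorithms have the same expected cost, and we prove a converse that builds an algorithm from that condition. Uniformly random bits give one such condition, but it is not sufficient. The missing conditions come from adversaries that stop randomizing at a time of their choice. A single optimal-stopping recurrence then defines both the learner and the hard input. To solve it, we sum the recurrence with exponential weights, and we show that a profitable stopping rule at one large scale yields one at every large scale.

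\subsection{Related work}

\noindent\textbf{Combining FTL with a safe algorithm.}
The closest work is~\cite{BBY24}, from which we take the problem and the decomposition in Lemma~\ref{lem:switch}. Earlier, FlipFlop~\cite{REGK14} came within a larger constant factor of FTL while retaining guarantees of the same order as Hedge. The algorithms of~\cite{EKMW08,SNL14} have constant additive regret to a chosen baseline, at the price of a logarithmic factor in the worst case.

\medskip
\noindent\textbf{Exact results for two experts.}
Cover~\cite{Cov65} characterized achievable regret through averages over uniform bits, under a stability condition. Koolen~\cite{Koo13} found the frontier between the regrets to the two experts. Harvey et al.~\cite{HLPR20} found the optimal anytime regret, also using a stopped random walk as the adversary. Fixed horizons with non-binary losses are treated in~\cite{GHP22}. These benchmarks depend on the current totals of the experts, whereas ours depends on the whole path.

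\medskip
\noindent\textbf{Renting, hedging, and stopping.}
The factor $e/(e-1)$ for ski rental is due to~\cite{KMMO94}, and purchases of several durations appear in the parking permit problem~\cite{Mey05}. We borrow the two-scale viewpoint of~\cite{BJM26}, but none of its theorems. Lemma~\ref{lem:levy} is a pathwise form of L\'evy's identity between local time and the running maximum. It turns our learner into a hedge for a lookback payoff, in the spirit of~\cite{Hob98}. Square-root stopping boundaries go back to Shepp~\cite{She69}, and exponential transforms are used to identify Brownian stopping boundaries in~\cite{CF23}.

\section{General Online Learning}

\subsection{Model and objective}

An oblivious adversary chooses losses $\ell_1,\dots,\ell_n$ from a fixed class of functions $\mathcal A\to[0,1]$. The learner knows $n$. In round $t$ it chooses an action $a_t$, possibly at random, and then observes $\ell_t$. Let $L_t=\min_{a\in\mathcal A}\sum_{i\le t}\ell_i(a)$, where we assume that the minimum is attained. The learner's regret is
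\[
\Reg=\E\sum_{t\le n}\ell_t(a_t)-L_n .
\]
FTL plays a minimizer of the past cumulative loss, and $R_t$ denotes its regret after $t$ rounds. For every $m$ we are given a \emph{safe algorithm} with regret at most $g(m)$ on every sequence of $m$ losses, where $g$ is positive and nondecreasing.

\paragraph{Our objective.} We seek the smallest $\gamma$ for which $\Reg\le\gamma\min\{R_n,g(n)\}+O(1)$ on every input.

\subsection{The price of a switch}

The following lemma extends the decomposition in~\cite{BBY24} to switches that expire. Write $\Delta_t=R_t-R_{t-1}$.

\begin{lemma}
\label{lem:switch}
We have $0\le\Delta_t\le1$. Suppose that a learner runs a fresh safe algorithm on each of the disjoint intervals $I_1,\dots,I_k$, and plays the action of FTL in all other rounds. Then
\[
\Reg\le\sum_{t\notin I_1\cup\dots\cup I_k}\Delta_t+\sum_{j=1}^k g(|I_j|).
\]
\end{lemma}

\begin{proof}
The loss of FTL in round $t$ is $L_t-L_{t-1}+\Delta_t$. It is at least $L_t-L_{t-1}$, because FTL plays a minimizer for the first $t-1$ rounds. It is at most $1$, and $L_t\ge L_{t-1}$. Hence $\Delta_t\in[0,1]$.

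On an interval $(t,t']$, the safe algorithm loses at most
\[
\min_a\sum_{t<i\le t'}\ell_i(a)+g(t'-t)\le L_{t'}-L_t+g(t'-t).
\]
Summing over all rounds, the increments of $L$ add up to $L_n$.
\end{proof}

\subsection{A two-horizon improvement}

We split the horizon into an early phase of $m$ rounds and a late phase of $n-m$ rounds.

\begin{theorem}
\label{thm:general}
Suppose that $g(m)\le p\,g(n)$ and $g(n-m)\le r\,g(n)$ for some $0<m<n$, where $2/3\le r<1$ and $0<p\le r/2$. Put
\[
\nu=\frac1r\Bigl(1-p\ln\frac{1-p}{r-p}\Bigr),
\qquad
\gamma=\frac1{1-e^{-\nu}} .
\]
Then $\gamma<e/(e-1)$, and there is a learner with $\Reg\le\gamma\min\{R_n,g(n)\}+2$ on every input.
\end{theorem}

\begin{proof}
Write $G=g(n)$ and $\kappa=\gamma-1=\gamma e^{-\nu}$. Set
\[
\mu=\frac{1-r}{r-p},\qquad u_0=p\ln(1+\mu),\qquad u_1=1-r\ln(1+\mu),
\]
so that $\nu=(1-u_0)/r$. Since $u_0<p\mu\le1-r$, we have $\nu>1$, and hence $\gamma<e/(e-1)$. Also $u_0\le u_1$, because $(p+r)\ln(1+\mu)\le\frac{3r}2\cdot\frac{2(1-r)}r\le1$.

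\paragraph{The learner.}
Let $Z(u)=\kappa e^{(u-u_0)/r}$, so that $Z(1)=\gamma$ and $Z(u_1)=\gamma/(1+\mu)$. Define
\[
b(u)=\begin{cases}0,&u\le u_0,\\ Z(u)-\kappa,&u_0\le u\le1,\\ 1,&u\ge1,\end{cases}
\qquad
A(u)=\begin{cases}\kappa(e^{u/p}-1),&0\le u\le u_0,\\ \mu Z(\min\{u,u_1\}),&u\ge u_0,\end{cases}
\]
and $B(u)=b(\min\{u,u_1\})$. These functions are continuous and nondecreasing, and $A+B=1$ on $[u_1,\infty)$.

Draw $U$ uniformly from $(0,1)$. In a round $t$ in which no safe algorithm is running, let $u=R_{t-1}/G$ and proceed as follows.
\begin{itemize}
\item If $t\le m$ and $1-U<A(u)$, run a safe algorithm through round $m$.
\item If $t\le m$ and $U<B(u)$, or if $t>m$ and $U<b(u)$, run a safe algorithm through round $n$.
\item Otherwise, play the action of FTL.
\end{itemize}
Since $A\le A(u_1)$ and $B\le B(u_1)$, at most one switch occurs in the early phase. The learner follows FTL with probability $1-A(u)-B(u)$ in an early round, and with probability $1-b(u)$ in a late round.

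\paragraph{Its cost.}
Let $u=R_m/G$ and $u'=R_n/G$. For any nonincreasing $\omega$ with values in $[0,1]$, the sum of $\omega(R_{t-1}/G)\Delta_t$ over a phase exceeds the corresponding integral $G\int\omega$ by at most $1$. Indeed, the excess in round $t$ is at most $\omega(R_{t-1}/G)-\omega(R_t/G)$, since $\Delta_t\le1$.

A temporary switch costs at most $pG$ and has probability at most $A(u)$. A permanent switch has probability at most $b(u')$ and costs at most $rG$ if it is late. It is early with probability at most $B(u)$, and then costs at most $G$. Lemma~\ref{lem:switch} therefore gives $\Reg\le G(C_1+C_2+C_3)+2$, where
\begin{align*}
C_1&=\int_0^u(1-A-B)+pA(u)+B(u),\\
C_2&=r\bigl(b(u)-B(u)\bigr),\\
C_3&=\int_u^{u'}(1-b)+r\bigl(b(u')-b(u)\bigr).
\end{align*}

\paragraph{Completing the proof.}
On $(0,u_0)$, the derivative of $C_1$ in $u$ is $1-A+pA'=\gamma$. On $(u_0,u_1)$, it is
\[
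\gamma-(1+\mu)Z+\frac{p\mu+1}{r}Z=\gamma
\]
by the choice of $\mu$. Beyond $u_1$ it vanishes. Thus $C_1=\gamma\min\{u,u_1\}$.

Next, $rb'=Z\le\gamma$ on $(u_1,1)$, so $C_2\le\gamma(\min\{u,1\}-\min\{u,u_1\})$. Finally, $1-b+rb'$ equals $1$ below $u_0$, equals $\gamma$ on $(u_0,1)$, and vanishes above $1$. Hence $C_3\le\gamma(\min\{u',1\}-\min\{u,1\})$. The three bounds sum to $\gamma\min\{u',1\}$.
\end{proof}

\subsection{Application to polynomial regret bounds}

\begin{corollary}
\label{cor:power}
Let $g(m)=(C+o(1))m^\alpha$ with $C>0$ and $0<\alpha\le1$. There is a constant $\gamma<e/(e-1)$, depending only on $\alpha$, such that $\Reg\le\gamma\min\{R_n,g(n)\}+2$ is achievable for all large $n$. For $\alpha=1/2$, one may take $\gamma=1.557$.
\end{corollary}

\begin{proof}
Choose $\delta>0$ with $\delta^\alpha<1/3$, and let $m=\lceil\delta n\rceil$. Apply Theorem~\ref{thm:general} with $p=1/3$ and any $r<1$ larger than both $2/3$ and $(1-\delta)^\alpha$.

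For $\alpha=1/2$, take $\delta=(12/37)^2$ instead. Then $p$ and $r$ may be chosen arbitrarily close to $12/37$ and $35/37$. At these values, $\nu=\frac{37}{35}\bigl(1-\frac{12}{37}\ln\frac{25}{23}\bigr)>1.0285$ and $\gamma<1.5566$.
\end{proof}

The case $\alpha=1/2$ includes Hedge with $N$ experts, where $g(m)=\sqrt{m\ln N/2}$~\cite{CL06}, and online gradient descent~\cite{Zin03}.

\section{The Optimal Ratio for Two Experts}

We now find the exact constant for two experts. We first express the regret of FTL through a running maximum. We then reduce the existence of a learner to a stopping problem, and finally solve that problem.

\subsection{Model and objectives}

Let $x_t=\ell_t(2)-\ell_t(1)\in[-1,1]$ and $S_t=x_1+\dots+x_t$. The learner puts weight $(1+\theta_t)/2$ on the first expert, where $\theta_t\in[-1,1]$. Then
\begin{equation}
2\,\Reg=|S_n|-\sum_{t=1}^n\theta_tx_t .
\label{eq:regret}
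\end{equation}
Since this is linear in $\theta_t$, a randomized learner may be replaced by its mean. Binary prediction is the case $x_t\in\{-1,1\}$. Its minimax regret is
\[
f_n=\tfrac12\E|W_n|=(1+o(1))\sqrt{n/(2\pi)},
\]
where $W$ is a simple symmetric random walk started at $0$~\cite{Cov65}. We write $\overline W_t=\max_{0\le i\le t}W_i$.

FTL plays $\theta_t=\sgn(S_{t-1})$, with $\sgn(0)=0$. Define
\[
Y_t=-\sum_{i\le t}\sgn(S_{i-1})x_i,\qquad
M_t=\max_{0\le i\le t}Y_i,\qquad
K_t=|S_t|+Y_t .
\]
By \eqref{eq:regret}, $K_t=2R_t$.

\begin{lemma}
\label{lem:levy}
For every input and every $t$, we have $M_t\le K_t\le M_t+1$.
\end{lemma}

\begin{proof}
The sequence $K$ is nondecreasing by Lemma~\ref{lem:switch}, and $Y_i\le K_i$. Hence $M_t\le K_t$. The increment
\[
K_i-K_{i-1}=|S_i|-|S_{i-1}|-\sgn(S_{i-1})x_i
\]
vanishes unless $S_{i-1}=0$ or $S_{i-1}S_i<0$. In both cases $|S_i|\le1$. If $i\le t$ is the last round with a positive increment, then $K_t=K_i\le Y_i+1\le M_t+1$. If there is no such round, then $K_t=0$.
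\end{proof}

\subsection{Residual curves and realization}

Fix $\gamma>1$ and write $\kappa=\gamma-1$. For an integer $a\ge0$, define the \emph{residual curve}
\[
h_a(m)=m-\gamma\min\{m,a\}=-\kappa\min\{m,a\}+(m-a)^+,\qquad m\ge0 .
\]
If the doubled regret of FTL is $m$, then $h_a(m)$ is its signed excess over the target $\gamma\min\{m,a\}$. For integers $s,d\ge0$, let
\[
V_a(s,d)=\max_{\tau\le s}\E\,h_a\bigl((\overline W_\tau-d)^+\bigr),\qquad v_a(s)=V_a(s,0),
\]
where $\tau$ ranges over stopping times of $W$. Here $s$ is the number of steps left, and $d$ is the gap between the walk and its running maximum. The next $a$ increases of the maximum cost $\kappa$ each, and every later increase earns $1$. Set $v_a(s)=0$ for $s<0$, and let $T$ be the first time at which $W$ hits $1$.

\begin{lemma}
\label{lem:recurrence}
The value $V_a(s,d)$ is nonnegative, nondecreasing in $s$, nonincreasing in $a$, and zero for $d\ge s$. For $s\ge1$,
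\begin{align}
V_a(s,d)&=\tfrac12V_a(s-1,d-1)+\tfrac12V_a(s-1,d+1)&&(d\ge1),\label{eq:interior}\\
v_a(s)&=\max\bigl\{0,\ \tfrac12(v_{a-1}(s-1)-\kappa)+\tfrac12V_a(s-1,1)\bigr\}&&(a\ge1),\label{eq:boundary}\\
v_0(s)&=\tfrac12(v_0(s-1)+1)+\tfrac12V_0(s-1,1).\label{eq:zero}
\end{align}
For $s\ge0$, we have $V_a(s,1)=\E\,v_a(s-T)\le v_a(s)$. If also $a\ge1$, then
\begin{equation}
V_{a-1}(s,1)-\kappa\le v_a(s),\qquad v_{a-1}(s)-\kappa\le v_a(s)+1 .
\label{eq:compare}
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from the definition, since $\tau=0$ is allowed and $h_a$ is nonincreasing in $a$. For the recurrences, condition on the first step, using $h_a(1+m)=h_{a-1}(m)-\kappa$ for $a\ge1$ and $h_0(1+m)=h_0(m)+1$. The option to stop can be omitted from \eqref{eq:interior} and \eqref{eq:zero}, because their right sides are nonnegative. Iterating \eqref{eq:interior} until the gap closes gives the formula for $V_a(s,1)$. Finally, \eqref{eq:compare} follows from the inequalities $h_{a-1}((m-1)^+)-\kappa\le h_a(m)$ and $h_{a-1}(m)\le h_a(m)+\gamma$, valid for all integers $m\ge0$.
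\end{proof}

\paragraph{A necessary condition.}
On uniformly random bits, all learners have the same expected regret. The adversary may also stop randomizing and let the leader win every remaining round. No learner can do better than FTL from that point on.

\begin{lemma}[Stopped inputs]
\label{lem:necessary}
Let $J\ge1$ and $0\le s\le n-n^{2/3}$ be integers. For every learner there is a binary input on which
\[
2\,\Reg-\gamma\min\{K_n,J\}\ge v_J(s)-2\gamma-o(1),
\]
where the term $o(1)$ depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be independent uniform signs. The increments of $Y$ in rounds with $S_{t-1}\ne0$ form a simple random walk $W$. Every other round leaves $Y$ unchanged and increases $K$ by $1$. By Lemma~\ref{lem:levy}, at most $M_t+1$ such rounds occur by time $t$.

Take an optimal stopping time for $v_J(s)$. Let $\sigma$ be the round in which it stops $W$, and put $\tau=\min\{\sigma,n\}$. Since $\sigma\le s+\overline W_s+1$, Hoeffding's maximal inequality gives
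\[
\Pr[\sigma>n]\le\exp\bigl(-(n^{2/3}-1)^2/(2n)\bigr).
\]
As $|h_J|\le\gamma n$ on $[0,n]$, it follows that $\E\,h_J(M_\tau)\ge v_J(s)-o(1)$.

Keep the first $\tau$ signs, and replace all later signs by the sign of $S_\tau$, or by $+1$ if $S_\tau=0$. Then $|S_n|=|S_\tau|+n-\tau$ and $K_n\le K_\tau+1\le M_\tau+2$. The sum $\sum_{t\le\tau}\theta_tx_t$ has mean zero, as does $Y_\tau$, and $\sum_{t>\tau}\theta_tx_t\le n-\tau$. Therefore
\[
\E[2\,\Reg]\ge\E|S_\tau|=\E K_\tau\ge\E M_\tau .
\]
Hence $\E[2\,\Reg-\gamma\min\{K_n,J\}]\ge\E\,h_J(M_\tau)-2\gamma$, and some input attains at least the mean.
\end{proof}

\paragraph{Realizing the target.}
Conversely, if no stopping rule has positive expected residual, the same recurrence produces a learner. This learner also handles non-binary inputs.

\begin{lemma}[Realization]
\label{lem:realization}
Let $J\ge1$ be an integer with $v_J(n)=0$. There is a deterministic learner such that, on every input in $[-1,1]^n$,
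\[
2\,\Reg\le\min\{\gamma K_n,\ \gamma J+2\}.
\]
\end{lemma}

\begin{proof}
The learner plays $\theta_t=(1-\eta_t)\sgn(S_{t-1})$ for some $\eta_t\in[0,1]$. By \eqref{eq:regret},
\begin{equation}
2\,\Reg=K_n-\sum_{t=1}^n\eta_t(Y_t-Y_{t-1}).
\label{eq:hedge}
\end{equation}
Extend $V_a(s,d)$ to real $d\ge0$ by linear interpolation. Round the running maximum by setting $Q_t=\max\{1,\lceil M_t\rceil\}$ if $M_t\le J+1$, and $Q_t=M_t$ otherwise. Then $a_t=(J+1-Q_t)^+$ is an integer. Define the potential
\[
P_t=h_J(Q_t-1)+V_{a_t}(n-t,\,Q_t-Y_t).
\]
We have $P_0=V_J(n,1)=0$ and $P_n=h_J(Q_n-1)$. We will choose $\eta_t$, before seeing $x_t$, so that
\begin{equation}
P_t-P_{t-1}\le\eta_t(Y_t-Y_{t-1}).
\label{eq:step}
\end{equation}
This suffices. Indeed, $q=Q_n-1$ satisfies $M_n-1\le q\le M_n$, so $0\le K_n-q\le2$ by Lemma~\ref{lem:levy}. Summing \eqref{eq:step} and using \eqref{eq:hedge} gives
\[
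2\,\Reg\le K_n-h_J(q)=(K_n-q)+\gamma\min\{q,J\}\le\min\{\gamma K_n,\ \gamma J+2\}.
\]

\paragraph{Choosing the weight.}
Fix $t$, and write $s=n-t+1$, $a=a_{t-1}$, and $d=Q_{t-1}-Y_{t-1}\ge0$. Let $\psi:[-1,\infty)\to\mathbb R$ be linear between consecutive integers, with
\[
\psi(j)=V_a(s-1,j)\quad(j=0,1,\dots),\qquad \psi(-1)=2v_a(s)-V_a(s-1,1).
\]
By \eqref{eq:interior} and the definition of $\psi(-1)$,
\begin{equation}
\tfrac12\psi(j-1)+\tfrac12\psi(j+1)=V_a(s,j)\ge\psi(j)
\label{eq:midpoint}
\end{equation}
for every integer $j\ge0$. Thus $\psi$ is convex, and the equality in \eqref{eq:midpoint} extends to real $j\ge0$ by interpolation. Since $\psi$ is eventually zero, it is nonincreasing.

We claim that $\psi(-1)-\psi(0)\le1$. If $a=0$, equality holds by \eqref{eq:zero}. If $a\ge1$ and $v_a(s)>0$, then $\psi(-1)=v_{a-1}(s-1)-\kappa$ by \eqref{eq:boundary}, and the claim follows from \eqref{eq:compare}. If $v_a(s)=0$, then $\psi(-1)\le0\le\psi(0)$. Hence all slopes of $\psi$ lie in $[-1,0]$, and we may set
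\[
\eta_t=\tfrac12\bigl(\psi(d-1)-\psi(d+1)\bigr)\in[0,1].
\]
For $\delta=Y_t-Y_{t-1}\in[-1,1]$, convexity and \eqref{eq:midpoint} give $\psi(d-\delta)\le V_a(s,d)+\eta_t\delta$. To prove \eqref{eq:step}, it remains to show that
\begin{equation}
P_t-h_J(Q_{t-1}-1)\le\psi(d-\delta).
\label{eq:remaining}
\end{equation}

\paragraph{Checking the step.}
If $\delta\le d$, then $Q_t=Q_{t-1}$ and \eqref{eq:remaining} is an equality. Otherwise, put $y=\delta-d\in(0,1]$.

If $a=0$, then $Q_t=Y_t=Q_{t-1}+y$. The left side of \eqref{eq:remaining} is $y+v_0(s-1)=\psi(-y)$.

If $a\ge1$, then $Q_t=Q_{t-1}+1$, and the left side is $V_{a-1}(s-1,1-y)-\kappa$. Both sides are linear in $y\in[0,1]$. The inequality holds at $y=0$ by \eqref{eq:compare}, and at $y=1$ by \eqref{eq:boundary}.
\end{proof}

The learner needs only the table of values $V_a(s,d)$ for $a\le J$ and $s,d\le n$. This takes $O(Jn^2)$ arithmetic operations to compute.

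\subsection{The tight result}

The two lemmas leave one question: when does $v_J(n)$ vanish? The answer is a sharp threshold in $J/\sqrt n$.

\begin{proposition}[Stopping threshold]
\label{prop:threshold}
Fix $\gamma>1$ and $\beta>0$. If $\beta<z_\gamma^{-2}$, then $v_a(\lfloor\beta a^2\rfloor)=0$ for all large $a$. If $\beta>z_\gamma^{-2}$, then $v_a(\lfloor\beta a^2\rfloor)/a$ converges to a positive limit.
\end{proposition}

The proof is in Appendix~\ref{app:threshold}.

\paragraph{Proof roadmap.}
Let $b_a$ be the least $s$ with $v_a(s)>0$. Apart from a narrow range of $s$, the recurrence \eqref{eq:boundary} is linear, with a charge $\kappa$ that is present exactly when $s\ge b_a$. We sum it with exponential weights chosen so that the unknown values telescope. Only the thresholds $b_a$ remain. If $b_a\sim\beta a^2$, the resulting identity becomes
\[
\kappa\int_0^\infty e^{u-\beta u^2/2}\,du=1,
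\]
which is \eqref{eq:z} with $\beta=z^{-2}$. The identity only controls an average over scales, so we must also exclude oscillation of $b_a/a^2$. For this we show that any positive value at one large scale becomes a value of order $a$ after a small change of parameters. A value of that size persists at all large scales.

\begin{theorem}[Tight frontier]
\label{thm:frontier}
Fix $\gamma>1$ and $z>0$.
\begin{enumerate}
\item If $z>z_\gamma$, then for all large $n$ there is a deterministic learner with
\[
\Reg\le\gamma\min\{R_n,\ z\sqrt n/2\}
\]
on every input in $[-1,1]^n$.
\item If $z<z_\gamma$, there is $c>0$ such that, for all large $n$, every learner has a binary input with
\[
\Reg\ge\gamma\min\{R_n,\ z\sqrt n/2\}+c\sqrt n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, choose $z'\in(z_\gamma,z)$ and $J=\lceil z'\sqrt n\rceil$. Then $n\le J^2/z'^2$, so $v_J(n)=0$ for large $n$ by Proposition~\ref{prop:threshold}. Apply Lemma~\ref{lem:realization}, noting that $K_n=2R_n$ and that $\gamma J+2\le\gamma z\sqrt n$ for large $n$.

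For the second part, take $J=\lceil z\sqrt n\rceil$ and $s=\lfloor n-n^{2/3}\rfloor$. Then $s/J^2\to z^{-2}>z_\gamma^{-2}$. Proposition~\ref{prop:threshold} and monotonicity in $s$ give $v_J(s)=\Omega(\sqrt n)$. Now apply Lemma~\ref{lem:necessary}.
\end{proof}

\begin{corollary}[The optimal constant]
\label{cor:constant}
Let $\gamma_n$ be the infimum of all $\gamma$ for which some learner guarantees $\Reg\le\gamma\min\{R_n,f_n\}$ on every binary input of length $n$. Then $\gamma_n\to\gamma^\star$, with $\gamma^\star$ as in \eqref{eq:gammastar}. The limit is unchanged if inputs range over $[-1,1]^n$, or if an additive term $o(\sqrt n)$ is allowed.
\end{corollary}

\begin{proof}
We have $2f_n/\sqrt n\to\sqrt{2/\pi}$. The left side of \eqref{eq:z} is strictly decreasing in $z$, and at $z=\sqrt{2/\pi}$ it equals $\gamma^\star-1$. If $\gamma>\gamma^\star$, then $z_\gamma<\sqrt{2/\pi}$, and the first part of Theorem~\ref{thm:frontier} applies with any $z$ strictly between these numbers. If $1<\gamma<\gamma^\star$, then $z_\gamma>\sqrt{2/\pi}$, and the second part applies in the same way.
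\end{proof}

The following table lists some points on the frontier. The last row is the limit of the best worst-case regret divided by $f_n$, namely $\gamma z_\gamma\sqrt{\pi/2}$.
\begin{center}
\begin{tabular}{l|ccccc}
$z_\gamma$ & $0.5$ & $\sqrt{2/\pi}$ & $1$ & $1.5$ & $2$\\\hline
factor lost to FTL & $2.018$ & $1.462$ & $1.288$ & $1.093$ & $1.028$\\
factor lost to minimax & $1.265$ & $1.462$ & $1.614$ & $2.054$ & $2.576$
\end{tabular}
\end{center}

\paragraph{Why stopping helps the adversary.}
The bound $1.4335$ of~\cite{BBY24} corresponds to never stopping. Under uniform bits, the two experts may tie late in the game while the regret of FTL is still well below $f_n$. Further lead changes would then raise the target by more than they are likely to cost the learner. The optimal adversary ends the contest at such moments, and this accounts for the difference between $1.4335$ and $\gamma^\star$.

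\section{Conclusion and Discussion}

The reduction to ski rental treats a switch as having one price. Learning problems offer a price for every horizon, and using just two of these prices already beats $e/(e-1)$. For two experts, the residual analysis identifies the optimal use of all horizons.

Several questions remain. Over all learning problems with square-root guarantees, our results place the best universal factor between $1.4618$ and $1.557$, and we do not know its value. The exact factor for three or more experts is also open. Finally, our learners know the horizon. It would be interesting to find the corresponding frontier for anytime guarantees.

\section*{Generative AI Disclosure}
This paper, including its proofs, was written by an AI system. The proofs have not been machine-checked. Decimal values of our constants are evaluations of the closed forms given in the text.

\appendix

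\section{Proof of the Stopping Threshold}
\label{app:threshold}

We write $h_a^\kappa$, $v_a^\kappa$, and $b_a^\kappa$ when the dependence on $\kappa=\gamma-1$ matters. Recall that $b_a=\min\{s:v_a(s)>0\}$. This is finite, because $\E\,h_a(\overline W_s)\to\infty$ as $s\to\infty$. By Lemma~\ref{lem:recurrence}, $v_a(s)>0$ exactly when $s\ge b_a$.

Define
\[
I(\beta)=\int_0^\infty e^{u-\beta u^2/2}\,du .
\]
This is a continuous decreasing bijection of $(0,\infty)$. Hence the equation $\kappa I(\beta)=1$ has a unique solution $\beta(\kappa)$, which is continuous and strictly increasing in $\kappa$. Substituting $u=zy$ gives $I(z^{-2})=z\Phi(z)/\varphi(z)$, so $\beta(\kappa)=z_\gamma^{-2}$.

\subsection{A weighted sum of the recurrence}

\begin{lemma}
\label{lem:weighted}
We have $\liminf_{a\to\infty}b_a/a^2\le\beta(\kappa)\le\limsup_{a\to\infty}b_a/a^2$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $w=1/\cosh\varepsilon$. Optional stopping for the martingale $e^{\varepsilon W_t}w^t$ gives $\E\,w^T=e^{-\varepsilon}$. Let $G_a=\sum_{s\ge0}v_a(s)w^s$, which converges since $v_a(s)\le s$. Because $v_0(s)=\sum_{j\ge1}\Pr[\overline W_s\ge j]$, we have
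\[
(1-w)G_0=\sum_{j\ge1}e^{-j\varepsilon}=\frac1{e^\varepsilon-1}.
\]

For $a,s\ge1$, rewrite \eqref{eq:boundary} as
\begin{equation}
2v_a(s)=v_{a-1}(s-1)+\E\,v_a(s-1-T)-c_a(s),
\label{eq:linear}
\end{equation}
where $c_a(s)=\min\{\kappa,\ v_{a-1}(s-1)+V_a(s-1,1)\}\in[0,\kappa]$. If $s\ge b_a$, then $c_a(s)=\kappa$. If $s\le b_{a-1}$, then $c_a(s)=0$, since $V_a(s-1,1)\le v_a(s-1)\le v_{a-1}(s-1)=0$. Thus $C_a=\sum_{s\ge1}c_a(s)w^{s-1}$ satisfies
\begin{equation}
\kappa w^{b_a}\le(1-w)C_a\le\kappa w^{b_{a-1}} .
\label{eq:sandwich}
\end{equation}

Multiply \eqref{eq:linear} by $w^{s-1}$ and sum over $s\ge1$. Since $2/w-e^{-\varepsilon}=e^\varepsilon$, we obtain $e^\varepsilon G_a=G_{a-1}-C_a$. This telescopes to
\begin{equation}
G_0=e^{k\varepsilon}G_k+\sum_{a=1}^k e^{(a-1)\varepsilon}C_a\qquad(k\ge1).
\label{eq:telescope}
\end{equation}

Let $\beta>0$. As $\varepsilon\downarrow0$, we have $-\ln w\sim\varepsilon^2/2$, and so
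\begin{equation}
\varepsilon\sum_{a\ge0}e^{a\varepsilon}w^{\beta a^2}\longrightarrow I(\beta).
\label{eq:riemann}
\end{equation}
Indeed, these are Riemann sums in $u=a\varepsilon$, dominated by $e^{u-\beta u^2/4}$ for small $\varepsilon$. Changing the exponent of $w$ in finitely many terms does not affect the limit.

Suppose first that $b_a\le\beta a^2$ for all large $a$. Since $G_k\ge0$, \eqref{eq:sandwich} and \eqref{eq:telescope} give
\[
\frac1{e^\varepsilon-1}\ge\kappa\sum_{a\ge1}e^{(a-1)\varepsilon}w^{b_a}.
\]
Multiplying by $\varepsilon$ and using \eqref{eq:riemann} yields $1\ge\kappa I(\beta)$, that is, $\beta\ge\beta(\kappa)$. This proves the second inequality of the lemma.

Suppose instead that $b_a\ge\beta a^2$ for all large $a$. For fixed $\varepsilon$ and large $k$, we have $G_k\le\sum_{s\ge\beta k^2}sw^s$, so $e^{k\varepsilon}G_k\to0$. Now \eqref{eq:sandwich} and \eqref{eq:telescope} give
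\[
\frac1{e^\varepsilon-1}\le\kappa\sum_{a\ge0}e^{a\varepsilon}w^{b_a}.
\]
Hence $1\le\kappa I(\beta)$, that is, $\beta\le\beta(\kappa)$. This proves the first inequality.
\end{proof}

\subsection{Comparing two scales}

\begin{lemma}
\label{lem:limit}
For all $\kappa,\beta>0$, the limit of $v_a(\lfloor\beta a^2\rfloor)/a$ as $a\to\infty$ exists.
\end{lemma}

\begin{proof}
Fix an integer $k\ge1$, and let $s=\lfloor\beta a^2\rfloor\ge k$. Divide the $s$ steps into $k$ blocks of length $\lfloor s/k\rfloor$ or $\lceil s/k\rceil$. Let $\xi_i$ be the increment of $W$ over block $i$, and let $\omega_i\ge0$ be its largest rise above its value at the start of that block. Let $\widetilde v$ be the optimal value when stopping is allowed only at time $0$ and at the ends of blocks.

Delaying a stopping time to the end of its block increases $\overline W$ by at most $\max_i\omega_i$. Doob's inequality gives $\E\,\omega_i^4=O((s/k)^2)$, so
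\[
\E\max_i\omega_i\le\Bigl(\sum_i\E\,\omega_i^4\Bigr)^{1/4}=O(s^{1/2}k^{-1/4}).
\]
Since $h_a$ is $\gamma$-Lipschitz,
\begin{equation}
0\le\frac{v_a(s)-\widetilde v}{a}\le C\gamma\sqrt\beta\,k^{-1/4}
\label{eq:blocks}
\end{equation}
for an absolute constant $C$.

As $h_a(am)=a\,h_1(m)$, we have $\widetilde v/a=H_0(0,0)$, where $H_k(y,m)=h_1(m)$ and
\[
H_{i-1}(y,m)=\max\Bigl\{h_1(m),\ \E\,H_i\bigl(y+\xi_i/a,\ \max\{m,\,y+\omega_i/a\}\bigr)\Bigr\}.
\]
Every $H_i$ is $\gamma$-Lipschitz in the maximum norm. By Donsker's theorem, $(\xi_i,\omega_i)/a$ converges in distribution as $a\to\infty$, and its second moments are bounded. Backward induction on $i$ now shows that each $H_i$ converges pointwise, and hence locally uniformly. Thus $\widetilde v/a$ converges for each fixed $k$. Letting $k\to\infty$ in \eqref{eq:blocks} proves the lemma.
\end{proof}

\begin{lemma}[Transfer across scales]
\label{lem:transfer}
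Let $0<\kappa<\kappa'$ and $\beta>\liminf_a b_a^{\kappa'}/a^2$. Then $\lim_a v_a^\kappa(\lfloor\beta a^2\rfloor)/a>0$.
\end{lemma}

\begin{proof}
Suppose that $v_a^{\kappa'}(s)>0$, and consider the problem with parameter $\kappa'$ and $s+r$ steps. We claim that continuing is optimal throughout the first $r$ steps. When the gap is positive, this follows from \eqref{eq:interior}. When the gap is zero, the value of the remaining problem is $v_{a'}^{\kappa'}(s')$ for some $a'\le a$ and $s'\ge s$. This is at least $v_a^{\kappa'}(s)>0$, while stopping adds nothing. So there is an optimal stopping time $\tau\ge r$.

Use the same $\tau$ with parameter $\kappa$. Since $h_a^\kappa(m)=h_a^{\kappa'}(m)+(\kappa'-\kappa)\min\{m,a\}$ and $v_a^{\kappa'}\ge0$,
\begin{equation}
v_a^\kappa(s+r)\ge(\kappa'-\kappa)\,\E\min\{\overline W_r,a\}.
\label{eq:amplify}
\end{equation}

Choose $0<\beta'<\beta$ such that $b_a^{\kappa'}\le\beta'a^2$ for infinitely many $a$. For these $a$, apply \eqref{eq:amplify} with $s=\lfloor\beta'a^2\rfloor$ and $r=\lfloor\beta a^2\rfloor-s$. After division by $a$, the right side converges to
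\[
(\kappa'-\kappa)\,\E\min\bigl\{\sqrt{\beta-\beta'}\,|N|,\ 1\bigr\}>0,
\]
where $N$ is standard normal. By Lemma~\ref{lem:limit}, this lower bound along a subsequence also holds for the full limit.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Suppose that $\beta>\beta(\kappa)$. Choose $\kappa'>\kappa$ with $\beta(\kappa')<\beta$. Lemma~\ref{lem:weighted} gives $\liminf_a b_a^{\kappa'}/a^2<\beta$, and Lemma~\ref{lem:transfer} gives the required positive limit.

Now let $\beta<\beta(\kappa)$, and suppose that $v_a^\kappa(\lfloor\beta a^2\rfloor)>0$ for infinitely many $a$. Then $\liminf_a b_a^\kappa/a^2\le\beta$. Choose $0<\kappa_0<\kappa$ and $\beta_0$ with $\beta<\beta_0<\beta(\kappa_0)$. Lemma~\ref{lem:transfer}, applied to the pair $\kappa_0<\kappa$, shows that $v_a^{\kappa_0}(\lfloor\beta_0a^2\rfloor)>0$ for all large $a$. Hence
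\[
\limsup_{a\to\infty}b_a^{\kappa_0}/a^2\le\beta_0<\beta(\kappa_0),
\]
which contradicts Lemma~\ref{lem:weighted}.
\end{proof}

\end{document}
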